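\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\V}{\mathcal V}

\begin{document}
\title{Convex monohedral tilings: a short proof of the\\ sharp neighbor bound and its equality case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang and Wang recently showed that if every tile in a tiling of the plane by congruent convex sets has exactly $N$ neighbors, then $N\le21$, and that only one tiling, up to similarity, attains this value. The tiling need not be side-to-side or periodic. Their argument sorts the triangular prototiles into four families and $24$ exceptional shapes and checks several hundred inequalities. We give a short, self-contained proof of the full theorem that can be checked by hand. One small table of angle weights handles all triangles with an angle below $30^\circ$.
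\end{abstract}

\section{Introduction}\label{sec:introduction}

A \emph{convex monohedral tiling} is a covering of the plane by congruent copies of one convex set, the \emph{prototile}, with pairwise disjoint interiors. Mirror images count as congruent. Two tiles are \emph{neighbors} when they have at least one point in common. How many neighbors can a tile have if this number is the same for all tiles?

Fejes T\'oth \cite{FT} gave examples with $6,7,8,9,10,12,14,16$ and $21$ neighbors, and Bezdek showed in 1980 that no other value occurs for side-to-side tilings; see \cite[Section 1]{YW} for this history and for related work on packings. The general question, listed as open by Adams \cite[p.~97]{Adams}, was answered by Yang and Wang \cite[Theorem 1]{YW}. We give a simpler proof of their result.

\begin{theorem}[Yang--Wang]\label{thm:main}
Consider a tiling of the plane by congruent copies of a compact convex set $P$ with nonempty interior, in which each tile has exactly $N$ neighbors. Then $N\le21$. Moreover, $N=21$ if and only if $P$ is a $30^\circ$-$30^\circ$-$120^\circ$ triangle and the tiling is similar to the central subdivision of the standard tiling by equilateral triangles.
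\end{theorem}

In the central subdivision, every equilateral triangle is cut into three tiles along the segments from its center to its corners (Fig.~\ref{fig:central}).

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x={(1.5cm,0cm)},y={(0.75cm,1.299cm)}]
\foreach \i in {0,...,3}{\foreach \j in {0,1}{
\begin{scope}[shift={(\i,\j)}]
\draw[thick] (0,0)--(1,0)--(1,1)--(0,1)--cycle (1,0)--(0,1);
\draw (0,0)--(0.333,0.333)--(1,0) (0.333,0.333)--(0,1);
\draw (1,1)--(0.667,0.667)--(1,0) (0.667,0.667)--(0,1);
\end{scope}}}
\end{tikzpicture}
\caption{The tiling with $21$ neighbors per tile}\label{fig:central}
\end{figure}

The main difficulty lies with triangles having an angle below $30^\circ$. In \cite{YW} these are reduced to four one-parameter families containing $24$ exceptional shapes. Of these shapes, $22$ are excluded by tabulated linear inequalities, once for the bound and again for the equality case, and two need separate geometric arguments. We replace this whole analysis by Table~\ref{tab:weights} and Lemmas~\ref{lem:tiles} and~\ref{lem:groups}. Each angle of each tile receives a weight that depends on the number of tiles meeting there and on which angle it is, but not on the shape of the triangle. If $N\ge21$, no tile weighs more than its true angle sum. Only four kinds of vertices weigh less than a full turn, and each of them forces unequal sides to meet, which creates enough surplus nearby.

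Replacing angles by freely chosen weights is the idea behind the combinatorial Gauss--Bonnet theorem; see \cite{MW}. Dividing the full turn equally at each vertex goes back to Lebesgue \cite{Lebesgue} and gives the face curvature used in \cite{Linhart,YW}. Counts of vertices on subdivided sides appear in \cite{KPT}. From \cite{YW} we take the neighbor count, the averaging over large disks, the estimate for degrees at most $12$, the list of vertices of degrees three and four, and the use of parity to find unequal sides. The two-layer argument in Section~\ref{sec:polygons} and the propagation in Section~\ref{sec:rigidity} are also theirs, slightly shortened, and our treatment of $120^\circ$ angles is related to their discharging for the $15^\circ$-$45^\circ$-$120^\circ$ triangle. Everything we use is proved below. We do not reprove their sharper bounds for polygons with more than three sides, which the theorem does not require.

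Section~\ref{sec:basic} contains three counting lemmas. Section~\ref{sec:polygons} deals with prototiles having at least four sides, Section~\ref{sec:triangles} with triangles, and Section~\ref{sec:rigidity} with the case $N=21$.

\section{Basic facts}\label{sec:basic}

Fix a tiling as in Theorem~\ref{thm:main}. Angles are measured in degrees. All tiles have the same area and diameter, so a bounded set meets only finitely many of them. Two neighbors intersect in a point or a segment, and finitely many such intersections cover the boundary of a tile. Hence $P$ is a polygon.

We follow the terminology of \cite{YW}. A tile has \emph{corners} and \emph{sides}. A \emph{vertex} is a point $v$ lying in at least three tiles, and the number $q(v)$ of these tiles is its \emph{degree}. At a point lying in exactly two tiles, both have a straight angle, so all corners are vertices. At a vertex, at most one tile has a straight angle. If there is such a tile, the vertex is a \emph{half-vertex}, and a \emph{subdivision vertex} of that tile. Otherwise the vertex is \emph{full}.

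Let $\V(T)$ be the set of vertices on a tile $T$, and let $m(T)=|\V(T)|$. These vertices cut the boundary of $T$ into $m(T)$ \emph{edges}, each shared with exactly one other tile. Any two tiles are linked by a chain in which consecutive tiles share an edge, as one sees by joining them with a segment that avoids all vertices.

\begin{lemma}[Counting neighbors]\label{lem:count}
Every tile $T$ satisfies
\begin{equation}\label{eq:count}
\sum_{v\in\V(T)}\bigl(q(v)-2\bigr)=N.
\end{equation}
In particular, $m(T)\le N$ and all degrees are at most $N$.
\end{lemma}

\begin{proof}
A neighbor meets $T$ in a single vertex or a single edge. The sum of $q(v)-1$ over $\V(T)$ counts the neighbors of the first kind once and the $m(T)$ neighbors of the second kind twice.
\end{proof}

A \emph{weighting} assigns a real number $\theta(T,v)$ to each tile $T$ and each $v\in\V(T)$, using only finitely many values. We call $\theta(T,v)$ the weight of the angle of $T$ at $v$. The \emph{excess} of a tile and the \emph{excess} of a vertex are
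\[
e(T)=\sum_{v\in\V(T)}\theta(T,v)-180\bigl(m(T)-2\bigr),
\qquad
e(v)=\sum_{T\ni v}\theta(T,v)-360 .
\]
The weighting is \emph{admissible} if the vertices can be partitioned into groups of uniformly bounded diameter, each with nonnegative total excess. For example, $\theta(T,v)=360/q(v)$ is admissible, with groups of one vertex.

\begin{lemma}[Averaging]\label{lem:average}
If an admissible weighting has $e(T)\le0$ for every tile, then some tile and all of its neighbors have excess zero.
\end{lemma}

\begin{proof}
Subtract the true angle from each weight. These differences add up to $e(T)$ around a tile and to $e(v)$ around a vertex. Let $B_R$ be the disk of radius $R$ about the origin. By area, only $O(R)$ tiles, and hence $O(R)$ vertices, come within a fixed distance of its boundary. Therefore
\[
\sum_{T\subset B_R}e(T)=\sum_{v\in B_R}e(v)+O(R)\ge-O(R),
\]
where the inequality holds because each group contained in $B_R$ contributes a nonnegative amount. The numbers $e(T)$ are nonpositive and take finitely many values. So only $O(R)$ tiles in $B_R$ have negative excess, and these have $O(R)$ neighbors in all. For large $R$, this does not exhaust the tiles in $B_{R/2}$, whose number is of order $R^2$ and whose neighbors all lie in $B_R$.
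\end{proof}

A tile is \emph{special} if it has exactly three vertices and their degrees are $3,12,12$.

\begin{lemma}[Degrees at most twelve]\label{lem:twelve}
Suppose that $N\ge21$ and that all vertices of $T$ have degree at most $12$. Then
\[
\sum_{v\in\V(T)}\frac{360}{q(v)}\le180\bigl(m(T)-2\bigr),
\]
with equality only if $N=21$ and $T$ is special.
\end{lemma}

\begin{proof}
For $3\le q\le12$ we have $360/q\le150-10q$, with equality only at $q=3$ and $q=12$. Write $m=m(T)$. By \eqref{eq:count} the degrees add up to $N+2m$, so the sum is at most
\[
150m-10(N+2m)=180(m-2)-50(m-3)-10(N-21).
\]
Equality requires $m=3$, $N=21$, and three degrees from $\{3,12\}$ with sum $27$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Convex polygons with at least four sides}\label{sec:polygons}

\begin{proposition}\label{prop:polygons}
If $P$ is not a triangle, then $N\le20$.
\end{proposition}

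\begin{proof}
Suppose that $N\ge21$. Call a tile \emph{thin} if it has exactly four vertices and their degrees are $N-1,3,3,3$. Every tile has at least four vertices, so by \eqref{eq:count} all tiles at a vertex $v$ of degree $N-1$ are thin. List them cyclically as $Q_i=(v,a_i,b_i,a_{i+1})$, and let $G_i$ be the third tile at $a_i$. Then $G_i$ has the edges $b_{i-1}a_i$ and $a_ib_i$, and the three tiles at $b_i$ are $Q_i,G_i,G_{i+1}$.

We claim that $m(G_i)\ge5$ for all $i$. If $m(G_i)=4$, then its fourth vertex $v'$ has degree $N-1$. The edge $b_iv'$ also belongs to $G_{i+1}$, which is therefore thin. Repeating this gives $G_j=(v',b_{j-1},a_j,b_j)$ for all $j$. But then no edge leads out of the finite family of tiles $Q_j,G_j$, which is impossible.

At each such vertex $b_i$, give weight $100$ to $Q_i$ and weight $130$ to $G_i$ and $G_{i+1}$. This is unambiguous, since $Q_i$ is the only thin tile at $b_i$. At every other vertex use the weights $360/q$. All vertices then have excess zero. We show that all tiles have negative excess, contradicting Lemma~\ref{lem:average}.

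A thin tile has total weight at most $120+100+120+18<360$. Any other tile with $m=4$ has the weights $360/q$ and at most two vertices of degree $3$. Either Lemma~\ref{lem:twelve} applies to it, or its total is at most $120+120+90+360/13<360$.

For $m=5,6,7$, the largest degree is at least $7,6,5$, respectively, by \eqref{eq:count}. If $m=5$ and four degrees equal $3$, the fifth is at least $19$. So the total weight is at most
\begin{align*}
m=5:&\quad \max\{4\cdot130+360/19,\ 3\cdot130+90+360/7\}<540,\\
m=6:&\quad 5\cdot130+60<720,\\
m=7:&\quad 6\cdot130+72<900,\\
m\ge8:&\quad 130m<180(m-2).\qedhere
\end{align*}
\end{proof}

\subsection{The neighbor bound for triangles}\label{sec:triangles}

Let $P$ be a triangle with angles $\alpha\le\beta\le\gamma$ and opposite sides $a\le b\le c$. Label the corners of each tile $\alpha,\beta,\gamma$ accordingly, breaking ties arbitrarily. We describe a vertex by listing its labels, in no particular order, with $\pi$ for a straight angle. Thus $\gamma^2\pi$ is a half-vertex with two $\gamma$-corners.

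\begin{lemma}[Vertices of small degree]\label{lem:small}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] A vertex of degree $3$ is $\gamma^3$, with $\gamma=120^\circ$, or $\gamma^2\pi$, with $\gamma=90^\circ$.
\item[\textup{(ii)}] A full vertex of degree $4$ is $\alpha\gamma^3$, $\beta\gamma^3$ or $\gamma^4$.
\item[\textup{(iii)}] A full vertex of degree $5$ without $\gamma$ is $\beta^5$.
\item[\textup{(iv)}] If $\beta<\gamma$, a half-vertex of degree $4$ without $\gamma$ is $\beta^3\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise the angles at the vertex would add up to at most $\beta+\gamma+180^\circ$, $2\beta+2\gamma$, $\alpha+4\beta$ or $\alpha+2\beta+180^\circ$, respectively. Each of these is less than $360^\circ$, because $\beta+\gamma<180^\circ$, $\beta<90^\circ$ and $\alpha+2\beta\le180^\circ$, the last inequality being strict when $\beta<\gamma$.
\end{proof}

We use the weighting in Table~\ref{tab:weights}. By Lemma~\ref{lem:small}(i), the empty entry is never needed.

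\begin{table}[htbp]
\centering
\caption{Weights of the angles at a vertex of degree $q$}\label{tab:weights}
\medskip
\begin{tabular}{lcccc}
\toprule
 & $q=3$ & $q=4$ & $q=5$ & $q\ge6$\\
\midrule
$\alpha$- or $\beta$-corner & -- & $70$ & $69$ & $360/q$\\
$\gamma$-corner & $92$ & $90$ & $84$ & $360/q$\\
straight angle & $176$ & $172$ & $168$ & $188-4\min(q,18)$\\
\bottomrule
\end{tabular}
\end{table}

Up to degree $18$, a straight angle weighs $180-4(q-2)$. It thus loses $4$ for each unit that it contributes to \eqref{eq:count}. The same slope appears in the inequality
\begin{equation}\label{eq:chord}
\frac{360}q+4q\le92\qquad(5\le q\le18),
\end{equation}
which is equivalent to $(q-5)(q-18)\le0$.

\begin{lemma}[Excess of a tile]\label{lem:tiles}
If $N\ge21$, then $e(T)\le0$ for every tile $T$. If $e(T)=0$, then $T$ has exactly three vertices and their degrees are $3,4,20$.
\end{lemma}

\begin{proof}
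Let $q_\alpha,q_\beta,q_\gamma$ be the degrees of the corners of $T$, and let $S$ be the sum of their three weights. Then $S\le70+70+92=232$. If a subdivision vertex of $T$ has degree at least $18$, then $e(T)\le232-180-64<0$. So assume that none has. Writing $W$ for the sum of $q-2$ over the subdivision vertices of $T$, we get from the table and \eqref{eq:count}
\begin{equation}\label{eq:tile}
e(T)=S-180-4W,\qquad q_\alpha+q_\beta+q_\gamma+W\ge27 .
\end{equation}

\emph{Case 1: some corner has degree $q\ge19$.} Its weight is less than $19$. If the other two corners together weigh at most $161$, then $e(T)<0$. Otherwise their weights are $92$ and $70$, so their degrees are $3$ and $4$. Then $q+W\ge20$ and $e(T)=360/q-18-4W$. This is zero for $q=20$, $W=0$, and negative in all other cases.

\emph{Case 2: all corners have degree at most $18$.} If $q_\alpha,q_\beta\ge9$, then $S\le40+40+92<180$. Otherwise consider the quantity $\theta+4q$ at each corner. At an $\alpha$- or $\beta$-corner it is at most $92$, by \eqref{eq:chord} and the table. One of these two corners has degree at most $8$, and there it is at most $69+20=89$. At the $\gamma$-corner it is at most $90+16=106$. Hence \eqref{eq:tile} gives
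\[
e(T)\le S+4(q_\alpha+q_\beta+q_\gamma)-288\le92+89+106-288<0.\qedhere
\]
\end{proof}

\begin{lemma}[Grouping the vertices]\label{lem:groups}
If $\alpha<30^\circ$, the weighting in Table~\ref{tab:weights} is admissible.
\end{lemma}

\begin{proof}
A full vertex has nonnegative excess if its degree is at least $6$, if it is $\gamma^4$, or if it has degree $5$ and contains $\gamma$, since $84+4\cdot69=360$. By Lemma~\ref{lem:small}, the remaining full vertices and their excesses are
\[
\gamma^3:\ -84,\qquad \alpha\gamma^3\text{ and }\beta\gamma^3:\ -20,\qquad \beta^5:\ -15.
\]
Call these vertices \emph{deficient}. A half-vertex $z$ of degree $q$ satisfies
\begin{equation}\label{eq:half}
e(z)\ge
\begin{cases}
0&\text{if }q=3,\\
22&\text{if }q=4\text{ and $z$ has no }\gamma,\\
42&\text{if }q=4\text{ and $z$ contains }\gamma,\\
84&\text{if }q\ge5.
\end{cases}
\end{equation}
For $q\le5$ this is read off from the table. For $q\ge6$, inequality \eqref{eq:chord} gives $e(z)=188-4\min(q,18)-360/q\ge96$.

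We shall group the deficient vertices with nearby half-vertices and leave every other vertex in a group by itself. We may assume that a deficient vertex exists. Then $\beta<\gamma$: the first three kinds force $\gamma>90^\circ$, and $\beta^5$ forces $\beta=72^\circ$ and $\gamma>78^\circ$. In particular, $b<c$ and Lemma~\ref{lem:small}(iv) applies.

The sides ending at a full vertex lie in pairs along rays from that vertex. When the two sides in a pair have different lengths, the shorter one ends at a subdivision vertex on the longer one.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.3,font=\small]
\draw (0,0)--(90:2)--(330:1) (90:2)--(210:1)--(330:2)--(0,0)--(210:1);
\fill (0,0) circle (1pt) (330:1) circle (1pt) (210:1) circle (1pt);
\node[below] at (0,0) {$p$};
\node[above right] at (330:1) {$z$};
\node[left] at (210:1) {$y$};
\node at (0.28,0.35) {$T_1$};
\node at (0.4,-0.5) {$T_2$};
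\node at (-0.28,0.35) {$T_3$};
\node at (0.3,-1.35) {(a)};
\end{tikzpicture}
\hspace{18mm}
\begin{tikzpicture}[scale=0.78,font=\small]
\draw (0,0)--(0.382,-1.176)--(4,0);
\draw (1.236,0)--(1.236,3.804)--(0,0)--(5.04,0)--(1.236,1.236);
\draw (1.036,0)--(1.036,0.2)--(1.436,0.2)--(1.436,0);
\fill (0,0) circle (1.7pt) (4,0) circle (1.7pt);
\node[left] at (0,0) {$v$};
\node[below right] at (3.8,0) {$u=z$};
\node at (1.2,-0.45) {$T$};
\node at (2.4,-1.75) {(b)};
\end{tikzpicture}
\caption{The half-vertex $z$ in the two cases of Lemma~\ref{lem:groups}}\label{fig:local}
\end{figure}

\emph{Case 1: $\gamma=120^\circ$.} Here $\alpha<30^\circ<\beta<60^\circ$, so $a<b$ and every deficient vertex is $\gamma^3$. By Lemma~\ref{lem:small}, every other vertex of degree at most $4$ is a half-vertex of degree $4$ containing $\gamma$. Thus all half-vertices have excess at least $42$.

Group each deficient vertex $p$ with all subdivision vertices of the three tiles at $p$. These groups are disjoint, because a half-vertex subdivides only one tile and a tile has only one $\gamma$-corner. Three $a$-sides and three $b$-sides end at $p$. As three is odd, the $a$-side $pz$ of one tile $T_1$ lies along the $b$-side of another tile $T_2$. So the group of $p$ contains $z$. If it contains a second half-vertex, its total excess is at least $-84+42+42=0$.

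Otherwise the other two pairs consist of equal sides. The third tile $T_3$ then shares its $b$-side with $T_1$ and its $a$-side $py$ with $T_2$; see Fig.~\ref{fig:local}(a). The tiles $T_1$ and $T_3$ have two common corners and no subdivision vertices, so \eqref{eq:count} gives $q(z)=q(y)$. Both $T_2$ and $T_3$ have the angle $\beta$ at $y$. Since $2\beta+\gamma>180^\circ$, the vertex $y$ is not a half-vertex containing $\gamma$, and so $q(y)\ge5$. Hence $e(z)\ge84$, and the total excess is again nonnegative.

\emph{Case 2: $\gamma\ne120^\circ$.} A deficient vertex $v$ is now $\alpha\gamma^3$, $\beta\gamma^3$ or $\beta^5$. The $c$-side of a tile joins its $\alpha$- and $\beta$-corners, so an odd number of $c$-sides end at $v$. One of them, say the side $vu$ of a tile $T$, is paired with a shorter side and is therefore subdivided. Walk from $v$ toward $u$, and assign $v$ to the first vertex $z\ne v$ of degree at least $4$. We claim that $z$ exists on $vu$ and is a half-vertex whose straight angle lies along the line $vu$.

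This is clear if some subdivision vertex on $vu$ has degree at least $4$. Otherwise $\gamma=90^\circ$ and all of them are $\gamma^2\pi$. There is then only one, since a tile between two consecutive ones would have two right angles. So $vu$ is covered by two legs placed end to end, the first starting at $v$; see Fig.~\ref{fig:local}(b). Since $\alpha<30^\circ$, we have $2a<c<a+b$, so $c$ is not a sum of two legs. The second leg therefore passes beyond $u$. Thus $u$ is a half-vertex with its straight angle along $vu$. It contains an acute angle of $T$, so $q(u)\ge4$ and $z=u$. This proves the claim.

Group each such $z$ with the deficient vertices assigned to it. Each of these is the vertex of degree at least $4$ nearest to $z$ in one of the two directions along the straight angle at $z$. So there are at most two of them, with total excess at least $-40$. By \eqref{eq:half} and Lemma~\ref{lem:small}(iv), the group has positive excess unless $z$ is $\beta^3\pi$.

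In that last case $\beta=60^\circ$ and $\gamma=120^\circ-\alpha>90^\circ$. Hence any vertex assigned to $z$ is an end of the $c$-side that $z$ subdivides. If both ends were deficient, they would be $\alpha\gamma^3$ and $\beta\gamma^3$, which would give $\alpha=\beta$. So only one vertex is assigned to $z$, and the group has excess at least $22-20>0$.

In both cases every group has diameter at most $2c$.
\end{proof}

\begin{proposition}\label{prop:triangles}
If $P$ is a triangle and $N\ge21$, then $\alpha\ge30^\circ$, $N=21$, and some tile is special.
\end{proposition}

\begin{proof}
Suppose that $\alpha<30^\circ$. By Lemmas~\ref{lem:average}, \ref{lem:tiles} and~\ref{lem:groups}, there is a vertex $p$ of degree $3$ such that each tile at $p$ has exactly three vertices, of degrees $3,4,20$. Any two of the three edges at $p$ belong to a common tile. So the far ends of these edges have three different degrees, all in $\{4,20\}$, which is absurd.

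Hence $\alpha\ge30^\circ$, and all degrees are at most $12$. Lemmas~\ref{lem:average} and~\ref{lem:twelve}, applied to the weights $360/q$, give the other two assertions.
\end{proof}

Propositions~\ref{prop:polygons} and~\ref{prop:triangles} show that $N\le21$ for every prototile.

\subsection{The equality case \texorpdfstring{$N=21$}{N=21}}\label{sec:rigidity}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
All tiles of the central subdivision are special, so it has $N=1+10+10=21$ by \eqref{eq:count}.

Conversely, let $N=21$. By Propositions~\ref{prop:polygons} and~\ref{prop:triangles}, $P$ is a triangle with $\alpha\ge30^\circ$ and a special tile exists. A vertex of degree $12$ must consist of twelve angles of $30^\circ$. Hence $P$ is a $30^\circ$-$30^\circ$-$120^\circ$ triangle, with sides $a$, $a$ and $c=\sqrt3\,a<2a$. A half-vertex has degree at most $7$, and it has degree $4$ if it contains an angle of $120^\circ$.

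Let $T$ be a special tile, and let $T'$ share an edge with $T$. We show that $T'$ is special. If the edge is the long side of $T$, its ends contribute $20$ to the sum \eqref{eq:count} for $T'$. So $T'$ has just one more vertex, of degree $3$.

Now let the edge be a short side $pu$, with $q(p)=3$ and $q(u)=12$. By Lemma~\ref{lem:small}(i), the vertex $p$ is $\gamma^3$. All sides ending at $p$ have length $a$, so they coincide in pairs and are not subdivided. Let $p,u,v$ be the corners of $T'$, and suppose that $uv$ is subdivided. As $u$ is full, $uv$ is paired at $u$ with a short side $uz$, whose tile has an angle of $120^\circ$ at $z$. The next side along $uv$ starts at $z$ and has length at least $a>c-a$, so it passes beyond $v$. Thus $\V(T')=\{p,u,z,v\}$, and $z$ and $v$ are half-vertices. Equation \eqref{eq:count} gives $N\le1+10+2+5=18$, a contradiction. So $uv$ is not subdivided, and \eqref{eq:count} gives $q(v)=12$.

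Since any two tiles are linked through shared edges, all tiles are special. The three tiles at each vertex of degree $3$ form an equilateral triangle centered at that vertex, and every tile lies in exactly one such triangle. These triangles tile the plane side-to-side. Adjacent ones are mirror images in their common side, so they form the standard triangular tiling, and the given tiling is its central subdivision.
\end{proof}

\noindent\textbf{Remark.} For triangles with $\gamma\ne120^\circ$, the proof never compares the neighbor numbers of two tiles. It uses only that each is at least $21$ and that they are uniformly bounded, which follows from area. So every tiling of the plane by congruent triangles without an angle of $120^\circ$ contains a tile with at most $20$ neighbors.

\end{document}
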